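\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{assumption}{Assumption}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Pp}{\mathbb{P}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\bigO}{\mathcal{O}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\title{Optimal error asymptotics for approximate simulation\\ of finite spin systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A finite spin system can be simulated quickly by freezing its flip rates over time steps of length $\delta$. For mean-field systems on $n$ sites with analytic rates, McVinish and Hodgkinson identified the leading error of this Euler method, with a normalised remainder of order $(n\delta)^{-1/3}\log(1+n\delta)+\delta$ in probability. They predicted that $(n\delta)^{-1/2}+\delta$ should be attainable up to logarithms. We prove this rate, without logarithms and in every $L^p$, and give a matching lower bound. Analyticity is not needed. With a suitable leading term, neither is the mean-field structure: the result holds for interactions of any range. We also show that the fluctuations of the error are approximately normal, and that for long-range systems the error is of smaller order near equilibrium.
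\end{abstract}

\section{Introduction}

In a finite spin system, each of $n$ sites carries a value in $\{0,1\}$ and changes it at a rate determined by the other sites. Such systems model epidemics, metapopulations, opinions and magnets; see \cite{Liggett} for the general theory. Exact simulation proceeds one flip at a time. When each flip alters the rates at every site, a path over a fixed time interval takes of order $n^2$ operations.

For chemical reaction networks, a standard way to reduce the cost of simulation is Gillespie's tau-leaping \cite{Gillespie}. Anderson, Ganguly and Kurtz \cite{AGK} found the limiting behaviour of its rescaled error. McVinish and Hodgkinson \cite{MH} adapted the idea to spin systems by letting the sites evolve independently, with frozen rates, during each step of length $\delta$. Their main result \cite[Theorem 3.1]{MH} compares linear functions of the error of this Euler method, divided by $n\delta$, with the solution of a linear differential equation. For mean-field systems whose rates depend analytically on a spatial parameter, it bounds the difference by a multiple of
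\begin{equation}\label{eq:old}
\frac{\log(1+n\delta)}{(n\delta)^{1/3}}+\delta
\end{equation}
in the truncated mean $\bar\E X=\E[X\wedge1]$. They point out that an $L^1$ bound would be more natural, and predict the rate $(n\delta)^{-1/2}+\delta$ up to logarithmic factors. The prediction agrees with a theorem of Anderson, Higham and Sun \cite{AHS}, by which the tau-leaping error in a network of size $n$ has variance $\bigO(n\delta)$. The constants in that theorem depend on the number of species, so it does not apply to spin systems, whose dimension is $n$.

In this paper we prove the predicted rate in every $L^p$, with no logarithm, and show that it cannot be improved. We assume only summability bounds on the first two derivatives of the rates, which hold for nearest-neighbour and mean-field interactions alike. In the same generality we obtain a central limit theorem for the error. The main step is to show that flipping one site in both the exact and the approximate process has, on average, an effect of only $\bigO(\delta)$ on their later difference. The mean error is handled by the method of Talay and Tubaro \cite{TT}. This uses estimates on discrete derivatives of the backward equation, of the kind developed for lattice splitting schemes by Arampatzis, Katsoulakis and Plech\'a\v{c} \cite{AKP}.

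\subsection{The basic model}

Let $\eta$ be the Markov chain on $\{0,1\}^n$ in which site $i$ moves from $0$ to $1$ at rate $q_i^+(\eta)$ and from $1$ to $0$ at rate $q_i^-(\eta)$. As in \cite{MH}, the rates are extended to nonnegative functions on $[0,1]^n$, and $q_i^\pm(x)$ does not depend on $x_i$. Put
\[
q_i(z;y)=(1-z_i)q_i^+(y)-z_iq_i^-(y),\qquad q_i(x)=q_i(x;x).
\]
We write $x^j$ for the configuration $x$ with site $j$ flipped, and $\nabla_jf(x)=(1-2x_j)(f(x^j)-f(x))$ for the discrete derivative. The generator of $\eta$ is $Lf=\sum_iq_i\nabla_if$, and its semigroup is $P_t$. The initial spins are independent, possibly deterministic. The deterministic approximation $\rho$ solves
\[
\dot\rho=q(\rho),\qquad \rho(0)=\E\eta(0).
\]
The examples of most practical interest have rates
\begin{equation}\label{eq:potential}
q_i^\pm(x)=f_i^\pm\Big(\sum_{j\ne i}s_{ij}x_j\Big).
\end{equation}

\subsection{Approximate simulation}

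Let $t_k=k\delta$ and $\chi(s)=\delta\lfloor s/\delta\rfloor$. The Euler approximation $\eta^\delta$ starts from $\eta(0)$. On $[t_k,t_{k+1})$ it evolves with the generator
\[
L^yf(z)=\sum_iq_i(z;y)\nabla_if(z),\qquad y=\eta^\delta(t_k).
\]
We join $\eta$ and $\eta^\delta$ by the basic coupling, which is the coupling used to prove \eqref{eq:old} in \cite{MH}. If the two spins at a site agree, they flip together at the smaller of their rates, and the spin with the larger rate flips alone at the excess rate. If they disagree, each flips alone at its own rate. The error is
\[
Z(t)=\eta(t)-\eta^\delta(t).
\]
We do not consider the midpoint method of \cite{MH}, or the coupling by common Poisson processes used there for the strong bounds.

\subsection{Paper outline}

Section \ref{sec:strong} gives our assumption and a concentration inequality for the error. Section \ref{sec:exact} states the main theorem, followed by the lower bound, the central limit theorem and the estimate near equilibrium. Appendix \ref{app:indep} compares $\eta$ with $\rho$, and Appendix \ref{app:proofs} contains the proofs of the theorems.

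\section{Strong error analysis}\label{sec:strong}

We use $|\cdot|_1$, $|\cdot|_\infty$ and $\ip{\cdot}{\cdot}$ for vectors, $\|\cdot\|_\infty$ for the supremum norm of a function, and $\|\cdot\|_p$ for the $L^p$ norm of a random variable. Set
\[
a_{ij}=\|\partial_jq_i\|_\infty,\qquad b_{ijk}=\|\partial_j\partial_kq_i\|_\infty .
\]

\begin{assumption}\label{ass}
Each $q_i$ belongs to $\mathcal C^2([0,1]^n)$, and none of
\[
\max_i\|q_i\|_\infty,\qquad \max_i\sum_ja_{ij},\qquad \max_j\sum_ia_{ij},\qquad \max_j\sum_{i,k}b_{ijk}
\]
exceeds $K$.
\end{assumption}

For the rates \eqref{eq:potential}, this holds with $K$ independent of $n$ if $(|s_{ij}|)$ has bounded row and column sums and the $f_i^\pm$ are uniformly bounded in $\mathcal C^2$ on the range of their arguments.

Throughout, Assumption \ref{ass} is in force and $n^{-1}\le\delta\le1\le T$. The letter $C$, and the constants implied by $\bigO$, depend only on $K$ and $T$. For $f:\{0,1\}^n\to\mathbb R$, let
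\[
\|f\|_*=\max_j\|\nabla_jf\|_\infty+\max_j\sum_k\|\nabla_j\nabla_kf\|_\infty ,
\]
so that $\|\ip\phi\cdot\|_*=|\phi|_\infty$. Let $N(t)$ be the number of jumps of $Z$ in $[0,t]$. It bounds the number $|Z(s)|_1$ of incorrect spins at every $s\le t$.

\begin{theorem}\label{thm:strong}
Let $p\ge1$ and $t\le T$.
\begin{enumerate}
\item[(a)] $\|N(T)\|_p\le C(n\delta+p)$.
\item[(b)] If $X=|Z(t)|_1$, or if $X=f(\eta(t))-f(\eta^\delta(t))$ with $\|f\|_*\le1$, then
\[
\|X-\E X\|_p\le C\big(\sqrt{pn\delta}+p\big).
\]
\end{enumerate}
\end{theorem}

Part (a) is a version of \cite[Theorem 2.1]{MH} for all moments. Part (b) says that errors of size $n\delta$ fluctuate only on the scale $\sqrt{n\delta}$, as a sum of $n\delta$ independent terms would.

\section{Exact error asymptotics}\label{sec:exact}

The leading term proposed in \cite{MH} for $Z(t)$ is $\delta\cE(t)$, where $\cE(0)=0$ and
\begin{equation}\label{eq:E}
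\dot\cE_i=\sum_j\partial_jq_i(\rho)\cE_j+\frac12\sum_{j\ne i}\partial_jq_i(\rho)q_j(\rho).
\end{equation}
This relies on $\rho$ being a good description of $\eta$. For general systems we use $\delta\cA(t)$ instead. With $\pi_l(x)=x_l$, it is defined by
\begin{equation}\label{eq:A}
\cA_l(t)=\frac12\int_0^t\E\,G[P_{t-s}\pi_l](\eta(s))\dd s,\qquad
G[u](x)=\sum_{i\ne j}q_j(x)\,\nabla_jq_i(x)\,\nabla_iu(x^j).
\end{equation}
Like $\cE$, the vector $\cA$ is deterministic and independent of $\delta$.

\subsection{Assumptions}

No hypothesis beyond Assumption \ref{ass} is required, but two further quantities enter the bounds. The first measures how far the system is from mean-field behaviour:
\[
\varepsilon=\Big(\frac1n\sum_{i\ne j}(a_{ij}^2+b_{ijj})\Big)^{1/2}+\frac1n\sum_{i\ne j}\Big(\sum_{k\ne i}b_{ijk}^2\Big)^{1/2}.
\]
For rates \eqref{eq:potential} as above, $\varepsilon$ is at most a constant times $(n^{-1}\sum_{i,j}s_{ij}^2)^{1/2}$. This is $m^{-1/2}$ when each site interacts with $m$ others, each with weight $1/m$.

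The second is Dudley's entropy bound, at sample size $n\delta$, for a set $\Phi\subset[-1,1]^n$ of test vectors. Let $\mathcal N(u)$ be the least number of closed $|\cdot|_\infty$-balls of radius $u$ that cover $\Phi$, and put
\[
\mathcal D(\Phi)=\inf_{0<r\le1}\Big\{r+\frac1{\sqrt{n\delta}}\int_r^1\sqrt{\log\mathcal N(u)}\dd u\Big\}.
\]
The set $\Phi$ need not be related to the rates in any way.

\subsection{Main result}

\begin{theorem}\label{thm:main}
For every nonempty $\Phi\subset[-1,1]^n$ and every $p\ge1$,
\begin{equation}\label{eq:main}
\Big\|\sup_{\phi\in\Phi}\sup_{t\le T}\Big|\frac1{n\delta}\ip\phi{Z(t)-\delta\cA(t)}\Big|\,\Big\|_p
\le C\Big(\mathcal D(\Phi)+\sqrt{\frac p{n\delta}}+\frac p{n\delta}+\delta\Big).
\end{equation}
Moreover,
\begin{equation}\label{eq:AE}
|\cA(t)-\cE(t)|_1\le Cn\varepsilon t,\qquad t\le T,
\end{equation}
so \eqref{eq:main} holds with $\cE$ in place of $\cA$ if $C\varepsilon$ is added to the right-hand side.
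\end{theorem}

In the mean-field case the extra term is absorbed.

\begin{corollary}\label{cor}
Suppose that
\[
\max_i\|q_i\|_\infty,\quad \max_i\sum_{j\ne i}a_{ij},\quad \max_j\sum_{i\ne j}a_{ij},\quad \sum_{i\ne j}a_{ij}^2,\quad n\sum_i\max_{j,k\ne i}b_{ijk},\quad \int_0^1\sqrt{\log\mathcal N(u)}\dd u
\]
are all at most $K_0$. Then, with $C'$ depending only on $K_0$, $T$ and $p$,
\[
\Big\|\sup_{\phi\in\Phi}\sup_{t\le T}\Big|\frac1{n\delta}\sum_{i=1}^n\phi_i\big(\eta_i(t)-\eta_i^\delta(t)-\delta\cE_i(t)\big)\Big|\,\Big\|_p\le C'\Big(\frac1{\sqrt{n\delta}}+\delta\Big).
\]
\end{corollary}

Indeed, $a_{ii}\le2\|q_i\|_\infty$, $b_{iii}=0$ and $b_{iik}\le2a_{ik}$, so Assumption \ref{ass} holds with $K$ a multiple of $K_0$. Up to constants depending on $K_0$, we have $\varepsilon\le n^{-1/2}\le(n\delta)^{-1/2}$ and $\mathcal D(\Phi)\le(n\delta)^{-1/2}$.

Corollary \ref{cor} gives the rate predicted in \cite{MH}. The analytic test functions used there satisfy $\log\mathcal N(u)\le\mathrm{const}\cdot(1+|\log u|)^{d+1}$, with $d$ the dimension of the parameter space, so the entropy integral is finite. The third quantity in the list is their $\|D^*q\|_1$, which enters their proof through the strong error bound. The remaining four are controlled by the constants in the statement of their theorem. Their conditions on analyticity and on third derivatives of the rates are no longer needed.

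In general $\cA$ cannot be replaced by $\cE$ at no cost. Consider $n/2$ independent pairs of sites, started from zero, each with $q_1^+=1$, $q_2^+=x_1$ and $q_1^-=q_2^-=0$. Then \eqref{eq:A} gives $\cA_2(t)=\frac12te^{-t}$, whereas \eqref{eq:E} gives $\cE_2(t)=\frac12(1-e^{-t})\exp(1-t-e^{-t})$. Thus $|\cA(1)-\cE(1)|_1$ is of order $n$. We do not claim that the power of $\varepsilon$ in \eqref{eq:AE} is the best possible.

\subsection{Optimality}

The rate $(n\delta)^{-1/2}+\delta$ is attained by a single test vector $\phi$ whenever the rates, weighted by $\phi$, are initially changing. This change is measured by
\[
\beta=\frac1n\,\E\sum_{i\ne j}\phi_i\,\nabla_jq_i(\eta(0))\,q_j(\eta(0)).
\]

\begin{theorem}\label{thm:lower}
Let $|\phi|_\infty\le1$ and $|\beta|\ge\beta_0>0$. There is $c>0$, depending only on $K$, $T$ and $\beta_0$, such that the following hold when $\delta\le c$.
\begin{enumerate}
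\item[(a)] For some $t\le T$, \ $\inf_{a\in\mathbb R}\Pp\big(|\ip\phi{Z(t)}-a|\ge c\sqrt{n\delta}\big)\ge c$.
\item[(b)] $\displaystyle\bar\E\sup_{t\le T}\Big|\frac1{n\delta}\ip\phi{Z(t)-\delta\cA(t)}\Big|\ge c\Big(\frac1{\sqrt{n\delta}}+\delta\Big)$. If $\varepsilon\le c$, the same holds for $\cE$.
\end{enumerate}
\end{theorem}

By (a), no deterministic correction can remove the term $(n\delta)^{-1/2}$. For an example, take the epidemic model $q_i^+=\lambda n^{-1}\sum_{j\ne i}x_j$, $q_i^-=1$, with $\rho_i(0)=r$ and $\phi_i=1$. Then $\beta\to\lambda r(1-r)(\lambda(1-r)-1)$ as $n\to\infty$, so the theorem applies to every $r\in(0,1)$ other than the equilibrium value.

\subsection{Normal approximation}

The fluctuations are approximately normal, again for interactions of any range.

\begin{theorem}\label{thm:clt}
Let $\|f\|_*\le1$ and $t\le T$. Put $X=(n\delta)^{-1/2}[f(\eta(t))-f(\eta^\delta(t))]$ and $\sigma^2=\Var X$, and let $\zeta$ be standard normal. If the first three derivatives of $\varphi\in\mathcal C^3(\mathbb R)$ are bounded by $1$, then
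\[
|\E\varphi(X-\E X)-\E\varphi(\sigma\zeta)|\le C\big((n\delta)^{-1/2}+\delta^{1/2}\big).
\]
\end{theorem}

The bound tends to zero whenever $\delta\to0$ and $n\delta\to\infty$. We always have $\sigma\le C$. For $f=\ip\phi\cdot$ and $t$ as in Theorem \ref{thm:lower}(a), $\sigma$ is also bounded away from zero.

\subsection{Systems near equilibrium}

The experiments in \cite{MH} suggest that the Euler method is about as accurate as the midpoint method near equilibrium. The next result quantifies the gain for the Euler method.

\begin{theorem}\label{thm:eq}
Let $\nu=n^{-1}|q(\rho(0))|_1$ and $\alpha=n(\delta\nu+\varepsilon\sqrt\delta)$. There is $\delta_0>0$, depending only on $K$ and $T$, such that for $\delta\le\delta_0$, $t\le T$ and $|\phi|_\infty\le1$,
\[
\E N(T)\le C\alpha,\qquad \|\ip\phi{Z(t)}\|_2\le C\big(\sqrt\alpha+\delta\sqrt n+n\delta(\nu+\varepsilon)\big).
\]
\end{theorem}

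Suppose that $\varepsilon$ and $\nu$ are of order at most $n^{-1/2}$. The expected number of incorrect spins is then at most of order $\sqrt{n\delta}$, which is no larger than the midpoint bound $n\delta^2+\sqrt{n\delta}$ of \cite[Theorem 2.2]{MH}. The error in a linear function is at most of order $(n\delta)^{1/4}+\delta\sqrt n$, whereas \eqref{eq:old} gives $(n\delta)^{2/3}+n\delta^2$ up to a logarithm.

\appendix

\section{Independent site approximation}\label{app:indep}

Write $Q_i=q_i^++q_i^-$, so that $\nabla_iq_i=\partial_iq_i=-Q_i$. The functions $q_i^+$ and $-q_i^-$ are the restrictions of $q_i$ to $x_i=0$ and $x_i=1$. Hence they are bounded by $K$, and their derivatives by $a_{ij}$ and $b_{ijk}$. Discrete derivatives are averages of ordinary ones and satisfy the same bounds. Note also that $\varepsilon\le C$.

If $\omega$ has independent Bernoulli coordinates, the Efron--Stein and bounded differences inequalities \cite{BLM} give
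\begin{equation}\label{eq:ES}
\Var g(\omega)\le\sum_j\|\nabla_jg\|_\infty^2,\qquad
\|g(\omega)-\E g(\omega)\|_p\le C\Big(p\sum_j\|\nabla_jg\|_\infty^2\Big)^{1/2}.
\end{equation}

\begin{lemma}\label{lem:prod}
If $\omega$ has independent Bernoulli coordinates with mean $r\in[0,1]^n$, then
\begin{equation}\label{eq:prod}
\sum_i\E|q_i^\pm(\omega)-q_i^\pm(r)|+\sum_{i,j}\E|\nabla_jq_i^\pm(\omega)-\partial_jq_i^\pm(r)|\le Cn\varepsilon .
\end{equation}
\end{lemma}

\begin{proof}
By \eqref{eq:ES}, the standard deviations of the random variables $q_i^\pm(\omega)$ and $\nabla_jq_i^\pm(\omega)$ sum to at most $n\varepsilon$. It remains to compare their means with $q_i^\pm(r)$ and $\partial_jq_i^\pm(r)$.

Let $g=q_i^\pm$, let $\tilde g$ be the multilinear function that agrees with $g$ on $\{0,1\}^n$, and put $\hat g=\tilde g-g$. Then $\E g(\omega)=\tilde g(r)$ and $\E\nabla_jg(\omega)=\partial_j\tilde g(r)$. Let $\gamma_i=\sum_{j\ne i}b_{ijj}$ and $\gamma_i'=\sum_{j,k}b_{ijk}$, so that $\sum_i\gamma_i\le n\varepsilon^2$ and $\sum_i\gamma_i'\le Kn$. Linear interpolation in one coordinate at a time gives $\|\hat g\|_\infty\le\gamma_i/8$, which deals with the first sum.

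For the second sum we use Landau's interpolation argument. We have $\sum_{j,k}\|\partial_j\partial_k\hat g\|_\infty\le2\gamma_i'$. Let $e_j=1$ if $r_j\le\frac12$ and $e_j=-1$ otherwise. If $v_j\in\{0,e_j\}$ for all $j$ and $0<h\le\frac12$, then $r+hv\in[0,1]^n$, and Taylor's theorem gives
\[
\Big|\sum_jv_j\partial_j\hat g(r)\Big|\le\frac{\gamma_i}{4h}+h\gamma_i'.
\]
Splitting the indices according to the sign of $e_j\partial_j\hat g(r)$ shows that $\sum_j|\partial_j\hat g(r)|$ is at most twice this bound. Sum over $i$ and take $h=\varepsilon\wedge\frac12$, or let $h\to0$ if $\varepsilon=0$.
\end{proof}

Following \cite{BMP,HMP,MH}, let $\omega(t)$ start from $\eta(0)$ and flip at the deterministic rates $q_i^\pm(\rho(t))$. Its coordinates are independent, with mean $\rho(t)$. We join it to $\eta$ by the basic coupling.

\begin{lemma}\label{lem:mf}
Let $t\le T$. Then $\E|\eta(t)-\omega(t)|_1\le Cn\varepsilon$, and \eqref{eq:prod} holds with $(\eta(t),\rho(t))$ in place of $(\omega,r)$. For deterministic $c_{ij}$ with $|c_{ij}|\le C(a_{ij}+a_{ji})$,
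\begin{equation}\label{eq:lin}
\sum_i\E\Big|\sum_{j\ne i}c_{ij}(\eta_j(t)-\rho_j(t))\Big|\le Cn\varepsilon,\qquad |\E q(\eta(t))-q(\rho(t))|_1\le Cn\varepsilon .
\end{equation}
\end{lemma}

\begin{proof}
Disagreements between $\eta$ and $\omega$ are created at rate at most
\[
\sum_{i,\pm}|q_i^\pm(\eta)-q_i^\pm(\rho)|\le2K|\eta-\omega|_1+\sum_{i,\pm}|q_i^\pm(\omega)-q_i^\pm(\rho)|.
\]
Lemma \ref{lem:prod} and Gronwall's inequality give the first claim. By Assumption \ref{ass}, replacing $\eta$ by $\omega$ changes each of the other expressions by at most $C\E|\eta-\omega|_1$, so it is enough to bound them for $\omega$. By independence, the first sum in \eqref{eq:lin} is then at most $\sum_i(\sum_{j\ne i}c_{ij}^2)^{1/2}\le Cn\varepsilon$. The second bound follows from \eqref{eq:prod} and $\E q_i(\omega;\rho)=q_i(\rho)$.
\end{proof}

\section{Proofs}\label{app:proofs}

\subsection{Strong error analysis}

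We use the following form of Freedman's exponential martingale bound \cite{Freedman}.

\begin{lemma}\label{lem:mart}
Let $M$ be a compensated sum of jumps that have size at most $b$ and occur at bounded rates, and let $\langle M\rangle$ be its predictable quadratic variation. For $p\ge1$,
\[
\Big\|\sup_{s\le t}|M(s)|\Big\|_p\le4\big(p\|\langle M\rangle_t\|_p\big)^{1/2}+2pb .
\]
\end{lemma}

\begin{proof}
Let $0<\theta\le1/b$. Since $e^u-1-u\le u^2$ for $|u|\le1$, the process $\exp(\theta M-\theta^2\langle M\rangle)$ is a supermartingale. The supremum of its exponent therefore exceeds $u$ with probability at most $e^{-u}$, and has $L^p$ norm at most $p$. Hence $\|\sup_{s\le t}M(s)\|_p\le p/\theta+\theta\|\langle M\rangle_t\|_p$. Take $\theta=b^{-1}\wedge(p/\|\langle M\rangle_t\|_p)^{1/2}$, and repeat for $-M$.
\end{proof}

\subsubsection{The coupled chain}

The triple $\xi(s)=(\eta(s),\eta^\delta(s),\eta^\delta(\chi(s)))$ is a time-inhomogeneous Markov chain. We denote its states by $\xi=(x,z,y)$, and expectation for the chain started from $\xi$ at time $s$ by $\E_{s,\xi}$. Define the commuting flips
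\begin{gather*}
S_i^0\xi=(x^i,z^i,y),\qquad S_i^1\xi=(x^i,z,y),\qquad S_i^2\xi=(x,z^i,y),\\
Y_i\xi=(x,z,y^i),\qquad \Theta_i\xi=(x^i,z^i,y^i).
\end{gather*}
At each time $t_k$ the chain is reset by the map $R(x,z,y)=(x,z,z)$. Between these times its generator is $\mathcal LW=\sum_i\sum_{m=0}^2\mu_i^m\,(W\circ S_i^m-W)$, where
\[
\mu_i^0=\mathbf 1_{x_i=z_i}\big(|q_i(x)|\wedge|q_i(z;y)|\big),\qquad \mu_i^1=|q_i(x)|-\mu_i^0,\qquad \mu_i^2=|q_i(z;y)|-\mu_i^0 .
\]
Thus $Z_i$ jumps at rate $\lambda_i=\mu_i^1+\mu_i^2$. Put
\[
d_j(\xi)=|x_j-z_j|+|z_j-y_j|,\qquad \bar d_j=d_j+\delta,\qquad \Xi(\xi)=\sum_{i,\pm}|q_i^\pm(z)-q_i^\pm(y)|\le2K|z-y|_1 .
\]
We shall often use the fact that $d\circ\Theta_k=d$.

Call a matrix \emph{bounded} if its entries are nonnegative and its row and column sums are at most $C$. Sums, products and exponentials of bounded matrices are bounded. So is the symmetric matrix
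\[
B_{jk}=\mathbf 1_{j=k}+a_{jk}+a_{kj}+\sum_ib_{ijk}.
\]

\begin{lemma}\label{lem:rates}
If $S$ is any of the five flips at site $k$, then
\begin{gather}
\sum_{m=0}^2|\mu_i^m\circ S-\mu_i^m|\le CB_{ik},\label{eq:R1}\\
\lambda_i\le C(Bd)_i,\qquad \sum_i\lambda_i\le4K|x-z|_1+\Xi,\label{eq:R2}\\
\sum_i\sum_{m=1}^2|\mu_i^m\circ\Theta_k-\mu_i^m|\le C(Bd)_k.\label{eq:R3}
\end{gather}
\end{lemma}

\begin{proof}
For $i\ne k$, the flip $S$ changes each of $q_i(x)$ and $q_i(z;y)$ by at most $a_{ik}$. For $i=k$ we use that all rates are at most $K$. This proves \eqref{eq:R1}.

If $x_i=z_i$, then $\mu_i^1$ and $\mu_i^2$ are the positive and negative parts of $q_i^\pm(x)-q_i^\pm(y)$, with the sign $\pm$ determined by $x_i$. Hence $\lambda_i\le2K|x_i-z_i|+\sum_\pm|q_i^\pm(x)-q_i^\pm(y)|$ in all cases, which gives \eqref{eq:R2}.

If $d_k\ge1$, then \eqref{eq:R3} follows from \eqref{eq:R1}. Suppose that $d_k=0$. The terms with $i=k$ are at most $\lambda_k+\lambda_k\circ\Theta_k\le C(Bd)_k$. A site $i\ne k$ with $x_i\ne z_i$ contributes at most $2a_{ik}d_i$. Since $x_k=y_k$, a site $i\ne k$ with $x_i=z_i$ contributes at most
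\[
|\nabla_kq_i^\pm(x)-\nabla_kq_i^\pm(y)|\le\sum_jb_{ijk}d_j .
\]
Summing over $i$ proves \eqref{eq:R3}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:strong}(a)]
By Lemma \ref{lem:mart}, a counting process with bounded rate and compensator $I$ has $L^p$ norm at most $3\|I\|_p+4p$. Applied to the flips of $\eta^\delta$ during one step, this gives $\|\,|\eta^\delta(s)-\eta^\delta(\chi(s))|_1\|_p\le C(n\delta+p)$. Applied to $N$, together with \eqref{eq:R2}, it gives
\[
\|N(t)\|_p\le C\int_0^t\|N(s)\|_p\dd s+C(n\delta+p).
\]
Gronwall's inequality finishes the proof.
\end{proof}

We record two consequences of this argument. The second comes from taking expectations in \eqref{eq:R2} before applying Gronwall's inequality:
\begin{equation}\label{eq:dmom}
\sup_{s\le T}\big\|\,|d(\xi(s))|_1\big\|_p\le C(n\delta+p),\qquad \E N(T)\le C\sup_{s\le T}\E\,\Xi(\xi(s)).
\end{equation}

\subsubsection{Regular functions}

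Call a function $H(\xi)$ \emph{regular} if
\begin{enumerate}
\item[(i)] flipping any one of the $3n$ coordinates changes $H$ by at most $C$, and
\item[(ii)] there is a bounded matrix $\kappa$ such that $|H\circ\Theta_k-H|\le(\kappa\bar d)_k$ for every $k$.
\end{enumerate}
The key fact is that the coupled dynamics preserves regularity.

\begin{lemma}\label{lem:prop}
Let $H$ be regular, let $t\le T$, and put $W_s(\xi)=\E_{s,\xi}H(\xi(t))$. Then $W_s$ is regular for all $s\le t$, and $\ell_y(s)=\max_k\|W_s\circ Y_k-W_s\|_\infty$ satisfies $\int_0^t\ell_y(s)\dd s\le C\delta$. Property (i) for $W_s$ requires only property (i) for $H$.
\end{lemma}

\begin{proof}
We have $(\partial_s+\mathcal L)W_s=0$ between lattice times, and $W_{t_j-}=W_{t_j}\circ R$. Since the flips commute, any flip $S$ satisfies
\begin{equation}\label{eq:comm}
(\partial_s+\mathcal L)(W_s\circ S-W_s)=-\Sigma_s^S,\qquad
\Sigma_s^S=\sum_{i,m}(\mu_i^m\circ S-\mu_i^m)\,\big[(W_s\circ S_i^m-W_s)\circ S\big].
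\end{equation}

Let $\ell(s)=\max_{i,m}\|W_s\circ S_i^m-W_s\|_\infty$. By \eqref{eq:R1}, $|\Sigma_s^S|\le C\ell(s)$. For $s<s'$ in the same step, Dynkin's formula therefore gives
\[
\ell(s)\le\ell(s')+C\int_s^{s'}\ell(r)\dd r,\qquad \ell_y(s)\le\ell_y(s')+C\int_s^{s'}\ell(r)\dd r .
\]
At a reset, $\ell(t_j-)\le\ell(t_j)+\ell_y(t_j)$ and $\ell_y(t_j-)=0$. Thus $\ell+\ell_y$ does not increase when a reset is crossed backwards in time, and Gronwall's inequality gives $\ell+\ell_y\le C$. This is (i). Since $\ell_y(t_j-)=0$, we also obtain $\ell_y(s)\le C\delta$ for $s<\chi(t)$. The remaining interval has length at most $\delta$, so $\int_0^t\ell_y\le C\delta$.

For (ii), we first bound the evolution of $d$. Start the chain from $\xi$ at time $s$. At a later time $r$, the mean of $|z_j-y_j|$ exceeds its initial value by at most $K\delta$. The mean of $|x_j-z_j|$ exceeds its initial value by at most the integral of the mean of $\lambda_j$. By \eqref{eq:R2}, coordinatewise,
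\[
\E_{s,\xi}\bar d(\xi(r))\le C\bar d(\xi)+C\int_s^rB\,\E_{s,\xi}\bar d(\xi(r'))\dd r' .
\]
Hence
\begin{equation}\label{eq:devol}
\E_{s,\xi}\bar d(\xi(r))\le\Lambda\bar d(\xi),\qquad\text{where }\Lambda=Ce^{CTB}\text{ is bounded.}
\end{equation}

Let $V_s^k=W_s\circ\Theta_k-W_s$. As $\Theta_k$ commutes with $R$, Dynkin's formula for \eqref{eq:comm} extends across the resets:
\[
V_s^k(\xi)=\E_{s,\xi}\Big[V_t^k(\xi(t))+\int_s^t\Sigma_r^{\Theta_k}(\xi(r))\dd r\Big].
\]
By \eqref{eq:R3} and (i), the terms of $\Sigma_r^{\Theta_k}$ with $m=1,2$ contribute at most $C(Bd)_k$. For $m=0$ we use \eqref{eq:R1} and
\begin{equation}\label{eq:joint}
|W_r\circ S_i^0-W_r|\le|V_r^i|+\ell_y(r),
\end{equation}
which holds because $S_i^0=Y_i\Theta_i$. Combining these bounds with \eqref{eq:devol} and $\int_0^t\ell_y\le C\delta$, we find
\[
|V_s^k(\xi)|\le(\kappa_0\bar d(\xi))_k+C\int_s^t\sum_iB_{ki}\,\E_{s,\xi}|V_r^i(\Theta_k\xi(r))|\dd r,\qquad \kappa_0=(\kappa+CB)\Lambda .
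\]
Substitute this inequality into itself repeatedly, using $\bar d\circ\Theta_k=\bar d$ and \eqref{eq:devol} each time. The remainder after $l$ substitutions is at most $C^l/l!$, since $|V_r^i|\le C$. Therefore $|V_s^k|\le(\kappa_1\bar d)_k$, where
\[
\kappa_1=\sum_{l\ge0}\frac{(CT)^l}{l!}B^l\kappa_0\Lambda^l
\]
is a bounded matrix.
\end{proof}

\begin{lemma}\label{lem:conc}
If $H$ is regular and $t\le T$, then $\|H(\xi(t))-\E H(\xi(t))\|_p\le C(\sqrt{pn\delta}+p)$. If $H$ satisfies only (i), then $\Var H(\xi(t))\le Cn$.
\end{lemma}

\begin{proof}
The martingale $M(s)=W_s(\xi(s))-W_0(\xi(0))$ is continuous at the resets and has jumps of size at most $C$. By \eqref{eq:joint}, \eqref{eq:R2} and Lemma \ref{lem:prop},
\[
\frac{\mathrm d}{\mathrm ds}\langle M\rangle_s\le C\sum_i\big(|V_s^i|+\ell_y(s)+\lambda_i\big)\le C\big(|d(\xi(s))|_1+n\delta+n\ell_y(s)\big).
\]
So $\|\langle M\rangle_t\|_p\le C(n\delta+p)$ by \eqref{eq:dmom}, and Lemma \ref{lem:mart} gives $\|M(t)\|_p\le C(\sqrt{pn\delta}+p)$. By (ii) with $d=0$, the discrete derivatives of $x\mapsto W_0(x,x,x)$ are at most $C\delta$. Hence \eqref{eq:ES} bounds the $L^p$ norm of $W_0(\xi(0))-\E W_0(\xi(0))$ by $C\delta\sqrt{pn}$. This proves the first claim. Under (i) alone, $\langle M\rangle_t\le Cn$ and $\Var W_0(\xi(0))\le Cn$.
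\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:strong}(b)]
By Lemma \ref{lem:conc}, it suffices to show that $|x-z|_1$ and $f(x)-f(z)$ are regular. Both satisfy (i), and the first is invariant under $\Theta_k$. If $x_k\ne z_k$, then $\Theta_k$ changes the second by at most $2\le2d_k$. Otherwise it changes it by
\[
|\nabla_kf(x)-\nabla_kf(z)|\le\sum_j\|\nabla_j\nabla_kf\|_\infty d_j .\qedhere
\]
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}

\subsubsection{The backward equation}

The product rule
\begin{equation}\label{eq:leibniz}
\nabla_j(fg)(x)=f(x)\nabla_jg(x)+\nabla_jf(x)\,g(x^j)
\end{equation}
gives
\begin{equation}\label{eq:gradL}
\nabla_jLu(x)=L\nabla_ju(x)+\sum_i\nabla_jq_i(x)\,\nabla_iu(x^j).
\end{equation}

\begin{lemma}\label{lem:semi}
If $\|f\|_*\le1$ and $t\le T$, then $\|P_tf\|_*\le C$ and $\|\partial_t\nabla_jP_tf\|_\infty\le C$.
\end{lemma}

\begin{proof}
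Let $h_j(t)=\|\nabla_jP_tf\|_\infty$ and $h_{jk}(t)=\|\nabla_j\nabla_kP_tf\|_\infty$. Since $P_t$ contracts the supremum norm, \eqref{eq:gradL} and Duhamel's formula give $h_j(t)\le h_j(0)+\int_0^t\sum_ia_{ij}h_i\dd s$. Thus $\max_jh_j\le e^{KT}$. Applying $\nabla_k$ to \eqref{eq:gradL}, we obtain in the same way
\[
h_{jk}(t)\le h_{jk}(0)+\int_0^t\sum_i\big(a_{ik}h_{ij}+a_{ij}h_{ik}+b_{ijk}h_i\big)\dd s .
\]
Sum over $k$, maximise over $j$ and apply Gronwall's inequality. The bound on the time derivative then follows from \eqref{eq:gradL}.
\end{proof}

For a function $u$ on $\{0,1\}^n$, define
\[
F[u](z,y)=(L-L^y)u(z)=\sum_iw_i(z,y)\nabla_iu(z),\qquad w_i(z,y)=q_i(z)-q_i(z;y).
\]
Also let $U_j[u](z)=\sum_{i\ne j}\nabla_jq_i(z)\nabla_iu(z^j)$, so that $G[u]=\sum_jq_jU_j[u]$.

\begin{lemma}\label{lem:F}
Let $\|u\|_*\le C$. Then $F[u]$ is regular, $\max_k\|\nabla_kG[u]\|_\infty\le C$, and
\[
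|L^yF[u](z,y)-G[u](z)|\le C\,\Xi,
\]
where $L^y$ acts on the variable $z$.
\end{lemma}

\begin{proof}
The matrix $h=(\|\nabla_j\nabla_ku\|_\infty)_{j,k}$ is bounded. We have $w_i=\pm(q_i^\pm(z)-q_i^\pm(y))$, with the sign determined by $z_i$. Thus $|w_i|\le K\wedge(Bd)_i$ and $\sum_i|w_i|\le\Xi$. A flip at site $k$ changes $w_i$ by at most $CB_{ik}$ and $\nabla_iu(z)$ by at most $h_{ik}$. This gives (i) for $F[u]$, and also (ii) when $d_k\ge1$. If $d_k=0$, then $\Theta_k$ changes $w_k$ by at most $2(Bd)_k$, and changes $w_i$ for $i\ne k$ by at most $\sum_jb_{ijk}d_j$. Hence it changes $F[u]$ by at most $C(Bd)_k+(hBd)_k$, and $F[u]$ is regular.

Next, $|U_j|\le C$ and $\sum_j\|\nabla_kU_j\|_\infty\le\sum_{i,j}(Cb_{ijk}+a_{ij}h_{ik})\le C$. This bounds $\nabla_kG[u]$.

Finally, \eqref{eq:leibniz} in the variable $z$ gives
\[
\nabla_jF[u]=U_j(z)+\sum_iw_i\nabla_j\nabla_iu(z)-\big(Q_j(z)-Q_j(y)\big)\nabla_ju(z).
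\]
Multiply by $q_j(z;y)=q_j(z)-w_j$ and sum over $j$. The first term yields $G[u](z)+\bigO(\Xi)$, and each of the other two yields $\bigO(\Xi)$.
\end{proof}

\subsubsection{The mean error}

Fix $t\le T$ and $f$ with $\|f\|_*\le1$. For $s\le t$, put
\[
u_s=P_{t-s}f,\qquad F_s=F[u_s],\qquad \bar G(s)=\E\,G[u_s](\eta(s)).
\]
Dynkin's formula for $u_s(\eta(s))-u_s(\eta^\delta(s))$ gives
\begin{equation}\label{eq:rep}
f(\eta(t))-f(\eta^\delta(t))=M(t)+\int_0^tF_s(\xi(s))\dd s,
\end{equation}
where $M$ is a martingale started from zero. Now hold $s$ fixed. Since $F_s(y,y)=0$, Dynkin's formula on $[\chi(s),s]$ and Lemma \ref{lem:F} give
\begin{equation}\label{eq:EF}
\E F_s(\xi(s))=\int_{\chi(s)}^s\Big(\E\,G[u_s](\eta^\delta(r))+\bigO\big(\E\,\Xi(\xi(r))\big)\Big)\dd r .
\end{equation}
In this integral, $\E\,\Xi(\xi(r))$ and $\E|\eta^\delta(r)-\eta(s)|_1$ are both $\bigO(n\delta)$. Therefore
\begin{equation}\label{eq:mean1}
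\E\big[f(\eta(t))-f(\eta^\delta(t))\big]=\int_0^t(s-\chi(s))\bar G(s)\dd s+\bigO(n\delta^2t).
\end{equation}

The map $G$ is linear, with $\|G[u]\|_\infty\le K^2n\max_i\|\nabla_iu\|_\infty$. Also $\E|\eta(s)-\eta(s')|_1\le Kn|s-s'|$. By Lemmas \ref{lem:semi} and \ref{lem:F}, it follows that $|\bar G|\le Cn$ and that $\bar G$ has Lipschitz constant at most $Cn$. Since $s-\chi(s)-\delta/2$ integrates to zero over each complete step, the right-hand side of \eqref{eq:mean1} equals $\frac\delta2\int_0^t\bar G(s)\dd s+\bigO(n\delta^2)$. For $f=\ip\phi\cdot$, we have $\frac12\int_0^t\bar G(s)\dd s=\ip\phi{\cA(t)}$. Maximising over $|\phi|_\infty\le1$ gives
\begin{equation}\label{eq:bias}
|\E Z(t)-\delta\cA(t)|_1\le Cn\delta^2 .
\end{equation}

\subsubsection{The suprema over $t$ and $\phi$}

Let $X_\phi(t)=\ip\phi{Z(t)-\E Z(t)}$ with $|\phi|_\infty\le1$. Then
\begin{equation}\label{eq:forward}
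X_\phi(t)=M_\phi(t)+\int_0^t\big[H_\phi(\xi(s))-\E H_\phi(\xi(s))\big]\dd s,
\end{equation}
where $M_\phi$ is a martingale with jumps at most $1$ and $\langle M_\phi\rangle_t=\int_0^t\sum_i\phi_i^2\lambda_i\dd s$, and
\[
H_\phi=\ip\phi{q(x)}-\ip\phi{q(z)}+F[\ip\phi\cdot].
\]
Since $\|\ip\phi q\|_*\le2K$, the function $H_\phi$ is regular. Apply Lemma \ref{lem:conc} to the integrand in \eqref{eq:forward}, and Lemma \ref{lem:mart} with \eqref{eq:R2} and \eqref{eq:dmom} to $M_\phi$. By homogeneity, $X_\phi^*=\sup_{t\le T}|X_\phi(t)|$ satisfies
\begin{equation}\label{eq:single}
\|X_\phi^*\|_p\le C|\phi|_\infty\big(\sqrt{pn\delta}+p\big),\qquad \phi\in\mathbb R^n .
\end{equation}

We now apply Dudley's chaining argument. Fix $0<r\le1$, and let $n_k=\log\mathcal N(2^{-k})$ and $I=\int_r^1\sqrt{\log\mathcal N(u)}\dd u$. Let $\phi^{(k)}$ be a centre nearest to $\phi$ in a minimal $2^{-k}$-cover of $\Phi$, with $\phi^{(0)}=0$. Let $l$ be the largest $k\ge1$ with $2^{-k}\ge2r$ and $n_k\le n\delta$, or $l=0$ if there is none.

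For $1\le k\le l$ there are at most $e^{2n_k}$ vectors $\phi^{(k)}-\phi^{(k-1)}$, each of norm at most $3\cdot2^{-k}$. Using \eqref{eq:single} with exponent $p+2n_k$, and $n_k\le n\delta$, we get
\[
\Big\|\sup_{\phi\in\Phi}X^*_{\phi^{(k)}-\phi^{(k-1)}}\Big\|_p\le C2^{-k}\big(\sqrt{n\delta\,n_k}+\sqrt{pn\delta}+p\big).
\]
The sum of these bounds over $k\le l$ is at most $C(I\sqrt{n\delta}+\sqrt{pn\delta}+p)$.

The remainder satisfies $X^*_{\phi-\phi^{(l)}}\le2^{-l}(N(T)+\E N(T))$ for all $\phi\in\Phi$. Either $2^{-l}<4r$, or else $2^{-l-2}\ge r$ and $n_{l+1}>n\delta$, in which case $I\ge2^{-l-2}\sqrt{n\delta}$. In both cases $2^{-l}\le4(r+I/\sqrt{n\delta})$. Using Theorem \ref{thm:strong}(a) and optimising over $r$,
\[
\Big\|\sup_{\phi\in\Phi}X_\phi^*\Big\|_p\le C\big(n\delta\,\mathcal D(\Phi)+\sqrt{pn\delta}+p\big).
\]
Together with \eqref{eq:bias}, this proves \eqref{eq:main}.

\subsubsection{Comparing $\cA$ with $\cE$}

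Fix $t\le T$ and $f=\ip\phi\cdot$ with $|\phi|_\infty\le1$. Let $\psi$ solve the equation adjoint to \eqref{eq:E},
\[
\dot\psi_j=Q_j(\rho)\psi_j-v_j,\qquad v_j=\sum_{i\ne j}\psi_i\,\partial_jq_i(\rho),\qquad \psi(t)=\phi .
\]
Then $|\psi|_\infty+|v|_\infty\le C$ and $\ip\phi{\cE(t)}=\frac12\int_0^t\ip{q(\rho)}v\dd s$. Hence \eqref{eq:AE} will follow from
\begin{equation}\label{eq:Gmf}
|\bar G(s)-\ip{q(\rho(s))}{v(s)}|\le Cn\varepsilon,\qquad s\le t .
\end{equation}

Let $\Delta(s)=\sum_j\E|\nabla_ju_s(\eta(s))-\psi_j(s)|$. We claim that
\begin{equation}\label{eq:Umf}
\sum_j\E\big|U_j[u_s](\eta(s))-v_j(s)\big|\le C(\Delta(s)+n\varepsilon).
\end{equation}
We pass from $U_j$ to $v_j$ by four replacements, and bound the total $L^1$ error of each.
\begin{enumerate}
\item Replace $\nabla_iu_s(\eta^j)$ by $\nabla_iu_s(\eta)$. The error is at most $\sum_{i\ne j}a_{ij}\|\nabla_i\nabla_ju_s\|_\infty$. By the Cauchy--Schwarz inequality and Lemma \ref{lem:semi}, this is at most $\varepsilon\sqrt n\cdot C\sqrt n$.
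\item Replace $\nabla_iu_s(\eta)$ by $\psi_i$. The error is at most $K\Delta(s)$.
\item In $\nabla_jq_i(\eta)=(1-\eta_i)\nabla_jq_i^+(\eta)-\eta_i\nabla_jq_i^-(\eta)$, replace $\nabla_jq_i^\pm(\eta)$ by $\partial_jq_i^\pm(\rho)$. By Lemma \ref{lem:mf}, the error is at most $Cn\varepsilon$.
\item Replace $\eta_i$ by $\rho_i$. By \eqref{eq:lin} with $c_{ji}=\psi_i\partial_jQ_i(\rho)$, the error is at most $Cn\varepsilon$.
\end{enumerate}
This proves \eqref{eq:Umf}.

By \eqref{eq:gradL}, $(\partial_s+L)\nabla_ju_s=Q_j\nabla_ju_s-U_j[u_s]$, and $\nabla_ju_t=\phi_j$. Apply Dynkin's formula on $[s,t]$, conditionally on $\eta(s)$, and subtract the equation for $\psi_j$. By \eqref{eq:Umf}, and Lemma \ref{lem:mf} for the terms $Q_j(\eta)-Q_j(\rho)$,
\[
\Delta(s)\le C\int_s^t(\Delta(r)+n\varepsilon)\dd r .
\]
Thus $\Delta\le Cn\varepsilon$. Now \eqref{eq:Umf} gives $\bar G(s)=\ip{\E q(\eta(s))}{v(s)}+\bigO(n\varepsilon)$, and the second bound in \eqref{eq:lin} yields \eqref{eq:Gmf}. This completes the proof of Theorem \ref{thm:main}.\qed

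\subsection{Proof of Theorem \ref{thm:lower}}

Here $c$ denotes positive constants that depend only on $K$, $T$ and $\beta_0$. Take $f=\ip\phi\cdot$, so that $n\beta=\E\,G[f](\eta(0))$. For $s\le t$ we have $\|\nabla_iu_s-\phi_i\|_\infty\le Ct$ and $\E|\eta(s)-\eta(0)|_1\le Knt$. Hence
\begin{equation}\label{eq:short}
\bar G(s)=n\beta+\bigO(nt),\qquad \ip\phi{\cA(t)}=\tfrac12n\beta t+\bigO(nt^2).
\end{equation}

(a) Let $t_*$ be a sufficiently small multiple of $\beta_0$. For small $\delta$, \eqref{eq:short} and \eqref{eq:bias} give $|\E\ip\phi{Z(t_*)}|\ge cn\delta$. Since $\E|Z(t_*)|_1\le Cn\delta$, the Cauchy--Schwarz inequality gives $\sum_i\phi_i^2\E|Z_i(t_*)|\ge cn\delta$. Each jump of $Z_i$ adds $\phi_i^2$ to the quadratic variation of $M_\phi$, so $\E M_\phi(T)^2\ge cn\delta$.

Divide $[0,T]$ into $m$ equal intervals. The increments of $M_\phi$ over them are orthogonal, and the integrand in \eqref{eq:forward} has $L^2$ norm at most $C\sqrt{n\delta}$. Therefore
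\[
cn\delta\le\E M_\phi(T)^2\le8m\max_{k\le m}\E X_\phi(kT/m)^2+\frac{Cn\delta}m .
\]
Taking $m$ to be a large constant, we find $t$ with $\E X_\phi(t)^2\ge cn\delta$.

Let $D$ be the difference of two independent copies of $\ip\phi{Z(t)}$. Then $\E D^2\ge cn\delta$, and $\E D^4\le C(n\delta)^2$ by \eqref{eq:single}. The Paley--Zygmund inequality gives $\Pp(|D|\ge c\sqrt{n\delta})\ge c$. For any $a$, one of the two copies is at distance at least $|D|/2$ from $a$. This proves (a).

(b) Let $J$ denote the left-hand side. By (a), $J\ge c(n\delta)^{-1/2}$. Next let
\[
Y=(n\delta)^{-1}\ip\phi{Z(\delta/2)-\delta\cA(\delta/2)}.
\]
By \eqref{eq:mean1} and \eqref{eq:short} with $t=\delta/2$,
\[
\E Y=\frac{\beta\delta}8-\frac{\beta\delta}4+\bigO(\delta^2).
\]
For small $\delta$ it follows that
\[
J\ge(|\E Y|\wedge1)-\E|Y-\E Y|\ge c\delta-C(n\delta)^{-1/2}.
\]
A suitable convex combination of the two lower bounds proves the claim for $\cA$. By \eqref{eq:AE}, replacing $\cA$ by $\cE$ changes $\E Y$ by $\bigO(\varepsilon\delta)$, so the same proof applies when $\varepsilon$ is small.\qed

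\subsection{Proof of Theorem \ref{thm:clt}}

We return to \eqref{eq:rep} and write $A=\int_0^tF_s(\xi(s))\dd s$. The martingale $M$ has jumps of size at most $C$, and $\langle M\rangle_t=\int_0^t\Gamma_s(\xi(s))\dd s$, where
\[
\Gamma_s=\sum_i\Big[\mu_i^0\big(\nabla_iu_s(x)-\nabla_iu_s(z)\big)^2+\mu_i^1\big(\nabla_iu_s(x)\big)^2+\mu_i^2\big(\nabla_iu_s(z)\big)^2\Big].
\]

\begin{lemma}\label{lem:qv}
We have $\Var A\le Cn\delta^2$, \ $\E\langle M\rangle_t\le C\,\E N(T)$ \ and \ $\Var\langle M\rangle_t\le Cn\delta$.
\end{lemma}

\begin{proof}
The function $F_s$ does not involve $x$. The conditional mean of $F_s(\xi(s))$ given the past at time $\chi(s)$ is therefore $g_s(\eta^\delta(\chi(s)))$, where $g_s(y)=\E_{\chi(s),(y,y,y)}F_s(\xi(s))$. Lemma \ref{lem:prop} with $d=0$ gives $\|\nabla_kg_s\|_\infty\le C\delta$. By the second part of Lemma \ref{lem:conc}, applied to $g_s/\delta$, this conditional mean has variance at most $Cn\delta^2$. The same bound then holds for its integral over $s$.

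By the first part of Lemma \ref{lem:conc}, $F_s(\xi(s))-g_s(\eta^\delta(\chi(s)))$ has $L^2$ norm at most $C\sqrt{n\delta}$. Its integrals over different steps are orthogonal, so their sum has variance at most $C\delta^{-1}\cdot\delta^2\cdot n\delta$. This proves the first bound.

Let $h=(\|\nabla_j\nabla_ku_s\|_\infty)_{j,k}$, which is a bounded matrix. Then
\begin{equation}\label{eq:graddiff}
|\nabla_iu_s(x)-\nabla_iu_s(z)|\le\sum_jh_{ij}|x_j-z_j|\le C\wedge(hd)_i .
\end{equation}
Hence $\Gamma_s\le C(|x-z|_1+\sum_i\lambda_i)$, which gives the second bound.

For the third, Lemma \ref{lem:conc} shows that it is enough to prove that $\Gamma_s$ is regular. A flip at site $k$ changes $\nabla_iu_s$ by at most $h_{ik}$, and this together with \eqref{eq:R1} gives (i). Under $\Theta_k$, the terms containing $\mu_i^0$ change in total by at most $C\sum_i(B_{ik}+h_{ik})(hd)_i$, by \eqref{eq:R1} and \eqref{eq:graddiff}. The other terms change in total by at most $C(Bd)_k+C(hBd)_k$, by \eqref{eq:R3} and \eqref{eq:R2}. This is (ii).
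\end{proof}

Let $\tilde M=M/\sqrt{n\delta}$ and $\sigma_0^2=\E\langle\tilde M\rangle_t\le C$. By Lemma \ref{lem:qv}, $\|X-\E X-\tilde M(t)\|_2\le C\sqrt\delta$, and hence $|\sigma-\sigma_0|\le C\sqrt\delta$. It remains to compare $\tilde M(t)$ with $\sigma_0\zeta$.

Let $\tau$ be the minimum of $t$ and the first time that the continuous process $\langle\tilde M\rangle$ reaches $\sigma_0^2$. For $0\le w\le\sigma_0^2$, put $\Psi(m,w)=\E\varphi(m+(\sigma_0^2-w)^{1/2}\zeta)$. Then $\partial_w\Psi+\frac12\partial_m^2\Psi=0$ and $|\partial_m^3\Psi|\le1$. The jumps of $\tilde M$ are at most $C/\sqrt{n\delta}$, so It\^o's formula and Taylor's theorem give
\[
\big|\E\Psi(\tilde M(\tau),\langle\tilde M\rangle_\tau)-\E\varphi(\sigma_0\zeta)\big|\le C\sigma_0^2/\sqrt{n\delta}.
\]
Expanding $\varphi$ to second order about $\tilde M(\tau)$, we also have
\[
\big|\E\Psi(\tilde M(\tau),\langle\tilde M\rangle_\tau)-\E\varphi(\tilde M(t))\big|
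\le\tfrac12\E\big[\sigma_0^2-\langle\tilde M\rangle_\tau\big]+\tfrac12\E\big[\langle\tilde M\rangle_t-\langle\tilde M\rangle_\tau\big]
=\tfrac12\E\big|\langle\tilde M\rangle_t-\sigma_0^2\big| .
\]
By Lemma \ref{lem:qv}, this is at most $C/\sqrt{n\delta}$.\qed

\subsection{Proof of Theorem \ref{thm:eq}}

Since $\frac{\mathrm d}{\mathrm dt}q_i(\rho)=\sum_j\partial_jq_i(\rho)q_j(\rho)$, we have $|q(\rho(s))|_1\le Cn\nu$ for $s\le T$. Let $\Xi^*=\sup_{s\le T}\E\,\Xi(\xi(s))$. By \eqref{eq:dmom}, $\E|Z(s)|_1\le\E N(T)\le C\Xi^*$.

To bound $\Xi^*$, let $y=\eta^\delta(\chi(s))$. The difference $q_i^\pm(\eta^\delta(s))-q_i^\pm(y)$ equals $\int_{\chi(s)}^sL^yq_i^\pm(\eta^\delta(r))\dd r$ plus a martingale increment of variance at most $K\delta\sum_{j\ne i}a_{ij}^2$. The $L^1$ norms of these increments sum to at most $Cn\varepsilon\sqrt\delta$. For the integrands, Assumption \ref{ass} gives
\[
\sum_i|L^yq_i^\pm(z)-Lq_i^\pm(x)|\le C(\Xi+|x-z|_1).
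\]
In $Lq_i^\pm(\eta)=\sum_{j\ne i}q_j(\eta)\nabla_jq_i^\pm(\eta)$, replace $\nabla_jq_i^\pm(\eta)$ by $\partial_jq_i^\pm(\rho)$, then $q_j(\eta)$ by $q_j(\eta;\rho)$, and then $\eta_j$ by $\rho_j$. By Lemma \ref{lem:mf}, each replacement has total $L^1$ error $\bigO(n\varepsilon)$. The absolute values of the resulting terms sum to at most $K|q(\rho)|_1$. Altogether,
\[
\Xi^*\le Cn\varepsilon\sqrt\delta+C\delta(\Xi^*+n\varepsilon+n\nu).
\]
For small $\delta$ this gives $\Xi^*\le C\alpha$, and so $\E N(T)\le C\alpha$.

Now take $f=\ip\phi\cdot$ in \eqref{eq:rep}. By Lemma \ref{lem:qv}, $\Var\ip\phi{Z(t)}\le C(\alpha+n\delta^2)$. For the mean, recall that $G[u_s]$ has bounded discrete derivatives. Compare $\eta^\delta(r)$ in turn with $\eta(r)$, $\omega(r)$, $\omega(s)$ and $\eta(s)$, coupling the two product laws of $\omega(r)$ and $\omega(s)$ site by site. This gives
\[
\big|\E\,G[u_s](\eta^\delta(r))-\bar G(s)\big|\le C\big(\alpha+n\varepsilon+|\rho(r)-\rho(s)|_1\big)\le Cn(\nu+\varepsilon).
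\]
Moreover, $|\bar G(s)|\le Cn(\nu+\varepsilon)$ by \eqref{eq:Gmf}. It follows from \eqref{eq:rep} and \eqref{eq:EF} that $|\E\ip\phi{Z(t)}|\le Cn\delta(\nu+\varepsilon)$.\qed

\end{document}
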